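\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{mydef}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Why do solutions of the fully parabolic quasilinear 1D Keller-Segel system stay bounded? A two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burczak, Cie\'slak and Morales-Rodrigo proved that solutions of the one-dimensional fully parabolic Keller-Segel system with diffusion $(1+u)^{-\alpha}$ are bounded if $\alpha<1$, or if $\alpha=1$ and the mass is small. We give a one-page proof which treats all $\alpha\le1$ and all masses at once and yields an explicit bound. It compares the mass of an interval with a logarithmic function of its length. We also give a short proof of their blowup theorem for integrable diffusions, without the restrictions on the mass and the relaxation time. Finally, we extend the boundedness result to every nonintegrable diffusion.
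\end{abstract}

\begin{keyword}
fully parabolic Keller-Segel system \sep boundedness \sep maximum principle \sep finite-time blowup
\end{keyword}

\end{frontmatter}

\section{Introduction}
\noindent
The Keller-Segel model \cite{KS} describes cells that diffuse and are attracted by a chemical of their own making. A basic question is how much diffusion is needed to keep their density bounded. For the one-dimensional parabolic-elliptic model, Cie\'slak and Lauren\c{c}ot \cite{CL2,CL3} found that the answer depends on the integrability of the diffusion at infinity. For the fully parabolic model they proved in \cite{CL1} that weak diffusion allows finite-time blowup.

Burczak, Cie\'slak and Morales-Rodrigo \cite{BCM} then studied the problem
\begin{equation}
\begin{cases}
u_t=(a(u)u_x-\chi uv_x)_x & \text{in } (0,T)\times(0,1),\\
\varepsilon v_t=v_{xx}+u-M & \text{in } (0,T)\times(0,1),\\
u_x=v_x=0 & \text{on } (0,T)\times\{0,1\},\\
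(u,v)(0)=(u_0,v_0),
\end{cases}
\tag*{[KS]}
\end{equation}
where $\chi,\varepsilon>0$ and $M=\int_0^1u_0$. Their main theorem \cite[Theorem 1]{BCM} states that for $a(s)=(1+s)^{-\alpha}$ the density $u$ is bounded uniformly in time if $\alpha\in[0,1)$, or if $\alpha=1$ and $M<2/\sqrt\chi-1$. The proof raises the integrability of $u$ step by step, with additional $L\log L$ and $L^3$ estimates when $\alpha=1$, and ends with a Moser-type lemma of Tao and Winkler \cite{TW}. Their second theorem provides blowup for bounded integrable $a$, for $\chi=1$, large $M$ and small $\varepsilon$.

For the closely related system with $v_t=v_{xx}-v+u$, Cie\'slak and Fujie \cite{CF} proved global existence at $\alpha=1$ for all masses. They found an identity for a second functional, containing $\int a(u)^2u_x^2/u$, which was later rederived in terms of Fisher information \cite{CFH}. Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS} combined this identity with time-weighted estimates of the classical Liapunov functional and obtained boundedness without iteration. Theirs is the simplest earlier proof of the critical case known to us. It requires $sa(s)$ to be bounded, so it does not cover $\alpha<1$. Recently Cao and Fuest \cite{CaoF} showed for a family of critical systems that boundedness follows once short intervals carry uniformly little mass. Their criterion rests on maximal regularity and Moser iteration.

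We estimate the mass of intervals directly, by proving that
\begin{equation}\label{goal}
\int_x^y u(t,z)\,dz\le \frac1K\log\bigl(1+L(t)(y-x)\bigr),\qquad 0\le x\le y\le1,
\end{equation}
with a constant $K$ and a bounded function $L$. Letting $y-x\to0$ gives $u\le L/K$. The proof uses the classical Liapunov functional and the signs of derivatives at a maximum. It needs no second functional, interpolation inequality, heat semigroup estimate or iteration, and it is the same for $\alpha<1$ and $\alpha=1$.

Doubling the space variable to bound a derivative is an idea of Kruzhkov \cite{Kr}; see also Andrews and Clutterbuck \cite{AC}. Burczak and Granero-Belinch\'on \cite{BG}, building on \cite{KNS}, applied moduli of continuity to the primitive of the density in a fractional parabolic-elliptic Keller-Segel system. What we add is that the term $\varepsilon v_t$ can be absorbed by rescaling the modulus in time, and that the Liapunov functional keeps the total rescaling finite. This is a pointwise counterpart of the use of $\int v_t^2\,dx$ as a Gronwall coefficient in \cite{NSY,BCM}.

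\vskip 2mm
\noindent
The rest of this introduction recalls the local theory and the Liapunov functional. Section 2 proves the main theorem of \cite{BCM}, and Section 3 proves the blowup theorem. Section 4, on which neither proof depends, treats general nonintegrable diffusions. We write $|\cdot|_p$ for the norm of $L^p(0,1)$, and integrals without limits are over $(0,1)$. The standing assumptions are those of \cite{BCM}:
\[
a\in C^2[0,\infty),\quad a>0,\qquad u_0,v_0\in W^{1,2}(0,1),\quad u_0\ge0,\quad \int u_0=M>0,\quad \int v_0=0 .
\]
The only result we quote is local solvability, which comes from Amann's theory \cite{Am}; see \cite[p.~440]{CL1}.

\begin{prop}[local solvability]\label{local}
Problem {\rm[KS]} has a unique maximal classical solution
\[
u,v\in C\bigl([0,T_m);W^{1,2}(0,1)\bigr)\cap C^{1,2}\bigl((0,T_m)\times[0,1]\bigr).
\]
It satisfies $\int u=M$, $\int v=0$, and $u>0$ for $t>0$. If $T_m<\infty$, then $|u(t)|_\infty+|v(t)|_\infty$ is unbounded as $t\to T_m$.
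\end{prop}

\begin{mydef}
Let $b\ge0$ be the continuous function on $[0,\infty)$ with $b''(s)=a(s)/s$ and $b(1)=b'(1)=0$. Set
\[
\lambda(t):=\int\Bigl(b(u)-\chi uv+\frac\chi2v_x^2\Bigr),\qquad E:=\lambda(0)+\frac{\chi M^2}2,
\]
\[
J:=a(u)u_x-\chi uv_x,\qquad g(t):=\chi^2\varepsilon^2|v_t(t)|_2^2 .
\]
\end{mydef}

\noindent
Thus $u_t=J_x$, and $J=0$ on the boundary. The next estimate is known \cite{CL1}; we include its proof.

\begin{prop}\label{liap}
We have $\int_0^{T_m}g\,dt\le\chi\varepsilon E$, and $v$ is bounded on $[0,T_m)\times[0,1]$.
\end{prop}
\begin{proof}
Since $J=u\,(b'(u)-\chi v)_x$ and $\int v_t=0$,
\[
\lambda'=\int(b'(u)-\chi v)J_x-\chi\int(u+v_{xx})v_t=-\int\frac{J^2}u-\chi\varepsilon|v_t|_2^2 .
\]
As $v$ has mean zero, $|v|_\infty\le|v_x|_2$, and so $\lambda+\frac\chi2M^2\ge\frac\chi2(|v_x|_2-M)^2$. Hence
\[
\frac\chi2\bigl(|v_x(t)|_2-M\bigr)^2+\chi\varepsilon\int_0^t|v_t|_2^2\,ds\le E,
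\]
which gives both claims.
\end{proof}

\section{Global existence}
\noindent
We prove the main theorem of \cite{BCM} in the following stronger form.

\begin{theo}\label{main}
Suppose that $sa(s)\ge c>0$ for $s\ge1$. Then for all $\chi,\varepsilon,M>0$ the solution of {\rm[KS]} is global, and
\[
|u(t)|_\infty\le Ne^{KM+\chi\varepsilon E}\quad\text{for } t\ge0,\qquad\text{where}\quad N:=\max\{1,|u_0|_\infty\},\quad K:=\frac{\chi M+2}{c}.
\]
In particular this holds, with $c=\frac12$, for $a(s)=(1+s)^{-\alpha}$ and every $\alpha\le1$.
\end{theo}

\noindent
There are two ingredients. The first bounds the rate at which the drift compresses an interval $[x,y]$. By the second equation of [KS] and the Cauchy-Schwarz inequality,
\begin{equation}\label{drift}
\begin{split}
\chi\bigl(v_x(t,x)-v_x(t,y)\bigr)&=\chi\int_x^y(u-M-\varepsilon v_t)\,dz\\
&\le\chi M+\sqrt{g(t)(y-x)}\le\chi M+1+g(t)(y-x).
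\end{split}
\end{equation}
The second is a maximum principle for the mass of an interval.

\begin{lem}\label{two}
Let $0\le t_0<T<T_m$. Let $\omega(t,h)$ be continuous on $[t_0,T]\times[0,1]$, differentiable in $t$ for $t>t_0$, and concave and $C^2$ in $h$. Assume that
\begin{equation}\label{adm}
\omega(t,0)=0,\qquad \omega_h\ge|u(t_0)|_\infty\ \text{ wherever }\ \omega\le M .
\end{equation}
Then either $|u(t)|_\infty\le\omega_h(t,0)$ for all $t\in[t_0,T]$, or there are $t\in(t_0,T]$ and $0\le x<y\le1$ such that, at $(t,h)=(t,y-x)$ and with $p:=\omega_h(t,h)$,
\begin{equation}\label{touch}
\omega<M,\qquad \omega_t\le a(p)\,\omega_{hh}+\chi p\bigl(v_x(t,x)-v_x(t,y)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Consider
\[
Z(t,x,y):=\int_x^yu(t,z)\,dz-\omega(t,y-x),\qquad t_0\le t\le T,\quad 0\le x\le y\le1 .
\]
If $Z\le0$ everywhere, we divide by $y-x$ and shrink the interval to get the first alternative. Otherwise $Z$ attains a positive maximum at some $(t,x,y)$, where necessarily $h=y-x>0$ and $\omega<M$. By concavity and \eqref{adm},
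\[
\int_x^yu(t,z)\,dz>\omega\ge ph\ge|u(t_0)|_\infty\,h .
\]
This excludes $t=t_0$. It also excludes $(x,y)=(0,1)$, because $M\le|u(t_0)|_\infty$.

We drop $t$ from the notation. If $y<1$, then $Z_y=0$ and $Z_{yy}\le0$, that is, $u(y)=p$ and $u_x(y)\le\omega_{hh}$. Therefore
\[
J(y)\le a(p)\,\omega_{hh}-\chi p\,v_x(y).
\]
If $x>0$, then likewise $u(x)=p$ and $-u_x(x)\le\omega_{hh}$, so
\[
-J(x)\le a(p)\,\omega_{hh}+\chi p\,v_x(x).
\]
If $y=1$ or $x=0$, the corresponding inequality holds without the term $a(p)\omega_{hh}$, since $J=v_x=0$ there. At least one of the two points is interior and $\omega_{hh}\le0$, so in every case
\[
J(y)-J(x)\le a(p)\,\omega_{hh}+\chi p\bigl(v_x(x)-v_x(y)\bigr).
\]
Finally, $t>t_0$ gives $0\le Z_t=J(y)-J(x)-\omega_t$, and \eqref{touch} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t_0=0$, any $T\in(0,T_m)$, and the function announced in \eqref{goal}:
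\[
\omega(t,h):=\frac1K\log\bigl(1+L(t)h\bigr),\qquad L(t):=KN\exp\Bigl(KM+\int_0^tg\,ds\Bigr).
\]
Then
\[
\omega_h=\frac LKe^{-K\omega},\qquad \omega_{hh}=-K\omega_h^2,\qquad \omega_t=gh\,\omega_h .
\]
In particular $\omega_h\ge N$ wherever $\omega\le M$, so Lemma \ref{two} applies. At a point satisfying \eqref{touch} we would have $p\ge N\ge1$ and, by \eqref{drift},
\[
ghp\le-Ka(p)p^2+p\,(\chi M+1+gh).
\]
The terms with $g$ cancel and leave $Kpa(p)\le\chi M+1$. This is impossible, as $Kpa(p)\ge Kc=\chi M+2$. Hence $|u(t)|_\infty\le L(t)/K$ on $[0,T_m)$. Proposition \ref{liap} turns this into the stated bound and also bounds $v$, so $T_m=\infty$.
\end{proof}

\begin{rem}
The same proof, with other constants, works for $\varepsilon v_t=Dv_{xx}-\gamma v+u$ with $D>0$ and $\gamma\ge0$, and hence for the system of \cite{CF,BCFS}. Subtracting from $v$ its spatial mean replaces the source $u$ by $u-M$. In $\lambda$ one replaces $v_x^2$ by $Dv_x^2+\gamma v^2$, and the additional term $\gamma v$ in \eqref{drift} is bounded.
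\end{rem}

\section{Finite-time blowup}
\noindent
We now turn to integrable diffusions. The next theorem contains \cite[Theorem 2]{BCM} and answers the two questions which close that paper, on small $M$ and on large $\varepsilon$. For these parameters, and the system with decay of $v$, Cie\'slak \cite{C} constructed unbounded solutions without deciding whether their lifespan is finite.

\begin{theo}\label{blow}
Let $a\in L^1(0,\infty)$, and fix any $\chi,\varepsilon,M>0$ and any $v_0$. There is $\delta>0$ such that, whenever $u_0$ has mass $M$ and is supported in $[0,\delta]$, we have $T_m\le1$ and $|u(t)|_\infty$ is unbounded as $t\to T_m$.
\end{theo}

\noindent
We use a moment of the primitive of $u$, as in \cite{CL1,BCM,C}. In \cite{BCM} the moment is added to $\lambda$, which is not small for concentrated data. Here $\lambda$ enters only through an integrating factor, so it need only be bounded.

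\begin{mydef}
Let $W(t,x):=\int_x^1u(t,z)\,dz$, $\ I(t):=\frac12\int W^2$, $\ B(s):=\int_s^\infty a(r)\,dr$ and $\eta:=\chi M^3/30$.
\end{mydef}

\begin{prop}\label{virial}
There is $C=C(a,\chi,M)>0$ such that $I'\le-\eta+C(1+g)I$ on $(0,T_m)$.
\end{prop}
\begin{proof}
We have $W_x=-u$, $\ 0\le W\le M$, $\ \int W^2u=M^3/3$ and $W_t=-J=(B(u))_x+\chi uv_x$. Integration by parts and the equation for $v$ give
\begin{align*}
I'&=-MB(u(t,0))+\int uB(u)+\frac\chi2\int W^2(\varepsilon v_t+M-u)\\
&\le\int uB(u)+M\sqrt{gI/2}+\chi MI-5\eta .
\end{align*}
Choose $R>0$ with $MB(R)\le\eta$, and then $\xi\in(0,1)$ with $B(0)R\xi\le\eta$. Since $W$ is nonincreasing in $x$, we have $\xi W(t,\xi)^2\le2I$. Hence
\[
\int uB(u)\le MB(R)+B(0)\int_{\{u\le R\}}u\le\eta+B(0)\bigl(R\xi+W(t,\xi)\bigr)\le2\eta+B(0)\sqrt{2I/\xi}.
\]
By Young's inequality, each of the two terms with a square root is at most $\eta$ plus a constant multiple of $(1+g)I$. The claim follows.
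\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Since $b'\le\int_1^\infty a(r)r^{-1}dr\le B(0)$, we have $b(s)\le b(0)+B(0)s$. Thus for every $u_0$ of mass $M$,
\[
E\le E_*:=b(0)+B(0)M+\frac\chi2\bigl(|(v_0)_x|_2+M\bigr)^2 .
\]
Suppose that $T_m>1$. By Proposition \ref{liap}, the function $\phi(t):=C\int_0^t(1+g)\,ds$ is at most $\phi_*:=C(1+\chi\varepsilon E_*)$ on $[0,1]$. Proposition \ref{virial} gives $(Ie^{-\phi})'\le-\eta e^{-\phi_*}$ on $(0,1]$, so
\[
0\le I(1)e^{-\phi(1)}\le I(0)-\eta e^{-\phi_*}\le\tfrac12M^2\delta-\eta e^{-\phi_*}.
\]
This is false for small $\delta$, because $\phi_*$ does not depend on $\delta$. Hence $T_m\le1$. As $v$ stays bounded, $u$ cannot.
\end{proof}

\begin{rem}
Once a classical solution as in Proposition \ref{local} is given, this section uses no smoothness of $a$ beyond continuity on $[0,\infty)$.
\end{rem}

\section{Conclusions}
\noindent
Both theorems of \cite{BCM} are now proved. That paper also asks about nonintegrable diffusions weaker than $(1+s)^{-1}$. Those for which $sa(s)$ is bounded were treated in \cite{BCFS}, for the system considered there. Lemma \ref{two} and one standard estimate for the heat equation cover all nonintegrable diffusions. We are not aware of an earlier proof in this generality.

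\begin{theo}\label{all}
If $\int_0^\infty a(s)\,ds=\infty$, then every solution of {\rm[KS]} is global and bounded.
\end{theo}
\begin{proof}
Fix $t_0\in(0,T_m)$. We first check that, with an absolute constant $C_0$ and $h=|y-x|$,
\begin{equation}\label{heat}
|v_x(t,x)-v_x(t,y)|\le|v_{xx}(t_0)|_\infty+C_0\sqrt h\sup_{t_0\le s\le t}|u(s)|_2,\qquad t_0\le t<T_m .
\end{equation}
If $S$ denotes the Neumann heat semigroup, then
\[
v(t)=S\Bigl(\frac{t-t_0}\varepsilon\Bigr)v(t_0)+\int_0^{(t-t_0)/\varepsilon}S(\tau)\bigl(u(t-\varepsilon\tau)-M\bigr)\,d\tau .
\]
The second space derivative of the first term is bounded by $|v_{xx}(t_0)|_\infty$. The cosine expansion and the Cauchy-Schwarz inequality give $|\partial_x^jS(\tau)f|_\infty\le C\tau^{-(2j+1)/4}|f|_2$ for $j=1,2$. Using $j=1$ for $\tau<h^2$, and $j=2$ with the mean value theorem for $\tau>h^2$, we obtain \eqref{heat}.

The function $A(s):=\int_0^sa(r)\,dr$ is an increasing bijection of $[0,\infty)$. Put
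\[
K:=2+\chi\bigl(M+|v_{xx}(t_0)|_\infty+2C_0M\bigr),\qquad k(t):=A\bigl(|u(t_0)|_\infty\bigr)+KM+2KM\int_{t_0}^tg\,ds,
\]
and $P(t):=A^{-1}(k(t))$. Then $P$ is nondecreasing, and it is bounded by Proposition \ref{liap}. Define $\omega(t,h)\in[0,k(t)/K)$ by
\[
Kh=\int_{k(t)-K\omega}^{k(t)}\frac{d\sigma}{A^{-1}(\sigma)} .
\]
This is possible for all $h\ge0$, since the integral diverges at $\sigma=0$. Differentiation gives
\[
A(\omega_h)=k-K\omega,\qquad a(\omega_h)\,\omega_{hh}=-K\omega_h,\qquad \omega_t=2Mg\Bigl(1-\frac{\omega_h}P\Bigr)\ge0 .
\]
Thus $\omega$ is concave in $h$, satisfies \eqref{adm}, and has $\omega_h(t,0)=P(t)$.

Suppose that $|u(s)|_\infty\le2P(s)$ on some interval $[t_0,T]$ with $T<T_m$. At a point satisfying \eqref{touch} we would have $ph\le\omega<M$ and
\[
2Mg\Bigl(1-\frac pP\Bigr)+Kp\le\chi p\bigl(v_x(t,x)-v_x(t,y)\bigr).
\]
If $p\le P(t)/2$, the left side is at least $Mg+Kp$, while by \eqref{drift} the right side is at most $(\chi M+1)p+Mg$. Hence $K\le\chi M+1$. If $p>P(t)/2$, then $h\le2M/P(t)$, and $|u(s)|_2^2\le2MP(t)$ for $t_0\le s\le t$. Hence \eqref{heat} gives $K\le\chi(|v_{xx}(t_0)|_\infty+2C_0M)$. Both conclusions contradict the choice of $K$, so Lemma \ref{two} yields $|u(s)|_\infty\le P(s)$ on $[t_0,T]$.

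The continuous function $|u(t)|_\infty/P(t)$ is at most $1$ at $t_0$, and by what we have just shown there is no first time at which it reaches $2$. Therefore $u$ is bounded, and $T_m=\infty$ by Propositions \ref{local} and \ref{liap}.
\end{proof}

Theorems \ref{blow} and \ref{all} give the dichotomy sought in \cite{BCM}: for any fixed $\chi,\varepsilon,M>0$, all solutions of [KS] are global and bounded if and only if $a\notin L^1(0,\infty)$.

\end{document}
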